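\documentclass[10pt,a4paper,leqno]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm,esint}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\bB}{\mathbb{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\D}{\partial}
\newcommand{\zbar}{{\bar z}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\tr}{\operatorname{tr}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\title{On nonlinear Beltrami equations and\\ nonlinear families of quasiregular mappings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
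\maketitle

\begin{abstract}\noindent
We study mappings with quasiregular differences, assuming neither linearity nor
smoothness. First, we prove unique continuation for the quasiconformal envelope
of any set of $2\times2$ matrices of zero area, and of any set of $n\times n$
matrices when $n\geq3$. This answers a question of De Philippis, Guerra, and Tione
without their rigidity hypothesis. Second, we show that every field of
$K$-quasiconformal mappings satisfies exactly one nonlinear Beltrami equation, and
that every measurable equation arises in this way. This removes all regularity
assumptions from a theorem of Astala, Clop, Faraco, and Jääskeläinen. Third, we
prove a nonlinear Wronsky-type theorem. Unlike the linear one, it has a threshold:
along curves of parameters it holds for $K<1+\sqrt2$ and fails for $K>1+\sqrt2$.
\end{abstract}

\section{Introduction}

A mapping $f\in W^{1,2}_{\loc}(\Omega)$ on a domain $\Omega\subset\C$ solves some
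{\em reduced Beltrami equation}
\begin{equation}\label{rdc}
\frac{\D f}{\D\zbar}=\lambda(z)\Im\biggl(\frac{\D f}{\D z}\biggr),
\qquad |\lambda(z)|\leq k<1,
\end{equation}
exactly when all the mappings $f(z)-tz$, $t\in\R$, are $K$-quasiregular.
Throughout, $K=\frac{1+k}{1-k}$ and constants count as quasiregular.
Jääskeläinen \cite{J}, confirming a conjecture from \cite{AIM}, proved that such an
$f$ is either affine or has $\D_zf\notin\R$ almost everywhere. Global homeomorphisms
had been treated in \cite{GIKMS}, \cite{AN}, and \cite{AJ}. Two consequences are drawn
in \cite{J}. The Wronskian $\Im(\D_z\Phi\,\overline{\D_z\Psi})$ of two independent
members of a linear quasiregular family vanishes only on a null set, and such a family
determines its Beltrami equation. This paper is about the nonlinear forms of these three
results.

We first replace the line $\{tz\}$ by an arbitrary set $\Gamma$ of linear maps.
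Recall that $g\in W^{1,n}_{\loc}(\Omega,\R^n)$ is $K$-quasiregular if
$|Dg|^n\leq K\det Dg$ almost everywhere, where $|\cdot|$ is the operator norm.
If $f-A$ is $K$-quasiregular for all $A\in\Gamma$, then $Df$ is said to lie in the
{\em quasiconformal envelope} of $\Gamma$, see \cite{FS}. De Philippis, Guerra, and
Tione \cite[Question 1.1]{DGT} asked whether, for elliptic $\Gamma$, such a mapping
must be affine once $Df\in\Gamma$ on a set of positive measure. They proved this when
$\Gamma$ satisfies a rigidity estimate of Friesecke--James--Müller type. By
\cite{LLP}, their result covers smooth closed elliptic curves in $\R^{2\times2}$.
We show that no structure of $\Gamma$ is needed.

\begin{thm}\label{ucp}
Let $\Omega\subset\R^n$ be a domain, $n\geq2$, and $f\in W^{1,n}_{\loc}(\Omega,\R^n)$.
Suppose $\Gamma\subset\R^{n\times n}$ is a set such that $x\mapsto f(x)-Ax$ is
$K$-quasiregular for every $A\in\Gamma$. If $n=2$, suppose also that $\Gamma$ has zero
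two-dimensional Hausdorff measure. Then either $f$ is affine or else
\[
Df(x)\notin\Gamma\qquad\text{for almost every $x\in\Omega$.}
\]
\end{thm}

For example, let $\Gamma\subset\C$ be closed and nonempty, and consider the nonlinear
reduced equation
\[
\D_\zbar f=\lambda(z)\dist(\D_zf,\Gamma),\qquad|\lambda(z)|\leq k<1.
\]
If $\Gamma$ has zero area, every non-affine solution has $\D_zf\notin\Gamma$ almost
everywhere. If $\Gamma$ has positive area, $f(z)=z^2/2$ shows that this is false.
Thus the area condition is necessary and sufficient. The case $\Gamma=\R$ is the
theorem of \cite{J}.

\medskip

Next we turn to the general {\em nonlinear Beltrami equation}
\begin{equation}\label{nl}
\D_\zbar f(z)=\cH\bigl(z,\D_zf(z)\bigr)\qquad\text{for almost every $z\in\C$.}
\end{equation}
A {\em structure function} $\cH$ is only required to be measurable in $z$ and to satisfy
\[
|\cH(z,w_1)-\cH(z,w_2)|\leq k|w_1-w_2|,\qquad \cH(z,0)=0.
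\]
Structure functions that agree for almost every $z$ are identified. The nonlinear
counterpart of a linear family was introduced by Astala, Clop, Faraco, and Jääskeläinen
\cite{ACFJ}. A {\em field of $K$-quasiconformal mappings}, or briefly a {\em $K$-field},
is a family $\{\phi_a\}_{a\in\C}$ of mappings $\C\to\C$ such that
\[
\phi_0\equiv0,\qquad \phi_a(0)=0,\qquad \phi_a(1)=a,\qquad
\text{$\phi_a-\phi_b$ is $K$-quasiconformal for $a\neq b$.}
\]
In \cite{ACFJ} it is assumed that $\cH$ is Hölder continuous in $z$, that $D_w\cH$ is
locally Hölder continuous in $(z,w)$, and that homeomorphic solutions are determined by
their values at two points. It is then shown that the field of solutions determines
$\cH$, and that $a\mapsto\D_z\phi_a(z)$ is a homeomorphism for every $z$. The proofs rest
on Schauder estimates, and the authors ask for the minimal regularity under which their
results remain valid. For the first result, none is needed.

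\begin{thm}\label{family}
For every $K$-field there is one and only one structure function $\cH$ such that all
members of the field solve \eqref{nl}. Conversely, every structure function arises in
this way from at least one $K$-field.

In particular, every equation \eqref{nl} is determined by its homeomorphic solutions.
\end{thm}

For a linear field, the Wronsky-type theorem says that $a\mapsto\D_z\phi_a(z)$ is
bijective for almost every $z$, whatever the value of $K$. In the nonlinear case the size
of $K$ matters. For $K>1$ set
\[
d(K)=\frac{2K}{K^2-1}.
\]

\begin{thm}\label{wronsky}
Let $\{\phi_a\}$ be a $K$-field, $K>1$. For almost every $z$, all the mappings $\phi_a$ are
differentiable at $z$, and $T_z(a):=\D_z\phi_a(z)$ is continuous in $a$. Moreover, each
of the following holds for almost every $z$.
\begin{enumerate}
\item[\rm(a)] The range of $T_z$ is dense, and $T_z^{-1}(T_z(a))=\{a\}$ for almost every $a$.
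\item[\rm(b)] If $\Sigma\subset\{(a,b)\in\C^2:a\neq b\}$ is a fixed set of Hausdorff
dimension less than $d(K)$, then $T_z(a)\neq T_z(b)$ for all $(a,b)\in\Sigma$.
\item[\rm(c)] If $K<1+\sqrt2$, then $T_z$ is onto $\C$ and vanishes only at $a=0$.
\item[\rm(d)] If $K<\frac{1+\sqrt5}{2}$, then $T_z$ is a homeomorphism of $\C$.
\end{enumerate}
\end{thm}

Part (b) applies to rectifiable curves $\Sigma$ when $d(K)>1$, that is, when
$K<1+\sqrt2$. This threshold is sharp, and above it so is the dimension $d(K)$.

\begin{thm}\label{example}
Let $K>1+\sqrt2$ and $d>d(K)$. There are a $K$-field $\{\phi_a\}$, a disk $U$, a number
$\epsilon>0$, and a compact set $\cC\subset[0,1]$ of Hausdorff dimension less than $d$
with the following properties. Outside $U$ we have $\phi_a(z)=az$, and for every $z\in U$
there is $t\in\cC$ such that
\[
D(\phi_{t+i\epsilon}-\phi_t)(z)=0.
\]
\end{thm}

The structure function of this field vanishes outside $U$, so its homeomorphic solutions
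are determined by their values at two points \cite{ACFJS}. Hence the second result of
\cite{ACFJ} fails for measurable $\cH$, even almost everywhere. We do not decide whether
(d) holds for $\frac{1+\sqrt5}{2}\leq K\leq1+\sqrt2$, nor whether the restriction in (c)
is optimal. A nonvanishing result for nonlinear equations with $K<2$ is also mentioned in
\cite[Section 1.2]{DGT}.

The linear adjoint equation used in \cite{J} is not available for a general set $\Gamma$.
In its place we use difference quotients of $f$ whose step is proportional to the distance
from the set where $Df\in\Gamma$. These are nearly quasiregular, and they yield a second
derivative of $f$ on that set. Theorem \ref{family} follows from a blow-up at Lebesgue
points of $\cH$. Theorem \ref{wronsky} combines Astala's area distortion theorem with
Kolmogorov's chaining argument. For standard facts on quasiregular mappings we refer to
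\cite{AIM} and \cite{R}.

\section{Extension of the derivative}\label{ext}

In this section and the next, $f$ and $\Gamma$ are as in Theorem \ref{ucp}. We assume that
the conclusion fails and look for a contradiction.

The set of all $A$ for which $f-A$ is $K$-quasiregular is closed, so after enlarging
$\Gamma$ we may assume that it is a Borel set. By separability, there is a set
$\Omega_0\subset\Omega$ of full measure on which $f$ is differentiable and
\begin{equation}\label{cone}
|Df(x)-A|^n\leq K\det\bigl(Df(x)-A\bigr)\qquad\text{for all $A\in\Gamma$.}
\end{equation}
The {\em contact set} $E=\{x\in\Omega_0:Df(x)\in\Gamma\}$ has positive measure. As $f$ is
not affine, each $f-A$ with $A\in\Gamma$ is discrete, open, and sense-preserving.

Following \cite{DGT}, we first bound the multiplicity. Let $x_*\in E$ be a density point of
$E$ at which $Df$ is approximately continuous, and put $A_*=Df(x_*)$. Choose a ball
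$V\Subset\Omega$ about $x_*$ such that $f-A_*$ omits the value $y_*=f(x_*)-A_*x_*$ on $\D V$.
For $A$ near $A_*$ and $y$ near $y_*$, the degree $\deg(f-A,V,y)$ is a constant $N$. If
$A\in\Gamma$, it bounds the number of preimages of $y$ in $V$. Replace $\Omega$ by a small
ball about $x_*$, and $\Gamma$ by its intersection with a small ball about $A_*$. Then still
$|E|>0$, and no $f-A$ with $A\in\Gamma$ takes any value more than $N$ times.

For a $K$-quasiregular mapping $g$ of multiplicity at most $N$, the function $|Dg|^n$ is
doubling, and $(\fint_B|Dg|^n)^{1/n}\leq C\fint_B|Dg|$, on balls with $2B\subset\Omega$;
see \cite{M} and \cite[Lemmas 2.3 and 2.4]{DGT}. Together with Gehring's lemma this gives
$p>n$ such that
\begin{equation}\label{rh}
\biggl(\fint_{8B}|Df-A|^p\biggr)^{1/p}\leq C\fint_B|Df-A|,
\qquad A\in\Gamma,\quad 100B\subset\Omega.
\end{equation}
Here and until the end of Section \ref{proofucp}, $p$ and the constants $C$ depend only
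on $n$, $K$, and $N$.

\begin{lem}\label{extension}
There is $\epsilon=\epsilon(n,K,N)>0$ with the following property. Suppose that
$E_0\subset E$ is compact, $r_0>0$, and
\begin{equation}\label{dense}
|B(x,s)\setminus E|\leq\epsilon|B(x,s)|\qquad\text{for $x\in E_0$ and $0<s<r_0$.}
\end{equation}
Let $x_0\in E_0$ be a density point of $E_0$ and let $B=B(x_0,r)$ with $r$ small. Then
there is $G\in W^{1,n}(B,\R^{n\times n})$ such that $G=Df$ almost everywhere on
$E_0\cap B$ and
\begin{equation}\label{DG}
\biggl(\int_B|DG|^n\biggr)^{1/n}\leq C\,m(r),\qquad
m(r):=\inf_{A\in\Gamma}\fint_B|Df-A|.
\end{equation}
\end{lem}

\begin{proof}
{\em Step 1. Difference quotients with a variable step.}\;
Let $S=E_0\cap\overline B$ and $0<\delta<r$. With a constant $0<c\leq1/6$ to be chosen, set
\[
\rho(x)=c\bigl(\dist(x,S)+\delta\bigr),\qquad
F_h(x)=\frac{f(x+\rho(x)h)-f(x)}{\rho(x)}
\]
for $x\in4B$ and $h$ in the unit ball $\bB$. Note that $\rho\leq r$ on $4B$. Since
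$x\mapsto x+\rho(x)h$ is $2$-bi-Lipschitz, $F_h\in W^{1,p}(4B)$ and $\rho\,DF_h=X+Y$, where
\[
X=Df(x+\rho h)-Df(x),\qquad Y=\bigl(Df(x+\rho h)h-F_h(x)\bigr)\otimes\nabla\rho.
\]
Neither $X$ nor $Y$ changes when $f$ is replaced by $f-A$. Write
\[
u(x)=\fint_\bB|DF_h(x)|^n\,dh,\qquad j(x)=\fint_\bB\det DF_h(x)\,dh.
\]

\smallskip\noindent
{\em Step 2. The quotients are nearly quasiregular.}\;
Let $y\in3B$ and $B'=B(y,\rho(y))\subset4B$. On $B'$ the function $\rho$ lies between
$\rho(y)/2$ and $2\rho(y)$. The ball $B'$ is contained in a ball of radius $2\rho(y)/c$
centred on $S$, so \eqref{dense} gives
\[
|B'\setminus E|\leq\kappa|B'|,\qquad\kappa:=(2/c)^n\epsilon.
\]
We require $\kappa\leq1/2$. Let $\|\cdot\|_s$ be the $L^s$-norm for the normalized measure
on $B'\times\bB$. Choose $x_1\in B'\cap E$ with $\fint_\bB|X(x_1,h)|^n\,dh\leq2\|X\|_n^n$,
and let $A=Df(x_1)\in\Gamma$. Since $3B'\subset B(x_1,8\rho(x_1))$, inequality \eqref{rh}
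implies
\[
\biggl(\fint_{3B'}|Df-A|^p\biggr)^{1/p}
\leq C\fint_{B(x_1,\rho(x_1))}|Df-A|\leq C\|X\|_n.
\]
By Morrey's inequality, the oscillation of $f-A$ on $3B'$ is at most $C\rho(y)\|X\|_n$.
As $x+\rho(x)h\in3B'$ for $x\in B'$, and $|\nabla\rho|\leq c$, we get
\begin{equation}\label{XY}
\|X\|_p\leq C\|X\|_n,\qquad\|Y\|_n\leq Cc\|X\|_n.
\end{equation}
In particular, $\|X\|_n\leq2\|X+Y\|_n$ if $c$ is small.

If $x\in E$, then $|X|^n\leq K\det X$ for almost every $h$, by \eqref{cone}. Hence
\[
|X+Y|^n-K\det(X+Y)\leq C\bigl(|X|^{n-1}|Y|+|Y|^n+|X|^n\chi_{B'\setminus E}(x)\bigr).
\]
We integrate and use \eqref{XY} and Hölder's inequality to obtain
\[
\int_{B'}(u-Kj)^+\leq C\bigl(c+\kappa^{1-n/p}\bigr)\int_{B'}u.
\]
By the Besicovitch theorem, $3B$ is covered by balls $B'$ of this kind with bounded overlap.
So far $C$ is independent of $c$ and $\epsilon$. We now fix first $c$ and then $\epsilon$ so
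small that
\begin{equation}\label{almost}
\int_{3B}(u-Kj)^+\leq\frac12\int_{4B}u.
\end{equation}

\smallskip\noindent
{\em Step 3. A Caccioppoli estimate.}\;
Let $A\in\Gamma$ be arbitrary and $m=\fint_B|Df-A|$. On $4B\setminus2B$ we have $\rho\geq cr$.
Thus \eqref{rh} and Morrey's inequality give, for every $h$,
\[
\sup_{4B\setminus2B}|F_h-Ah|\leq Cm,\qquad\int_{4B\setminus2B}|DF_h|^n\leq Cm^n.
\]
Take $\eta\in C_0^\infty(3B)$ with $0\leq\eta\leq1$, $\eta=1$ on $2B$, and
$|\nabla\eta|\leq C/r$. Integration by parts yields
\[
\biggl|\int\eta\det DF_h\biggr|\leq C\int|\nabla\eta|\,|F_h-Ah|\,|DF_h|^{n-1}\leq Cm^n.
\]
Consequently, by \eqref{almost},
\[
\int_{2B}u\leq K\int\eta j+\frac12\int_{4B}u\leq Cm^n+\frac12\int_{2B}u.
\]
The last integral is finite because $\delta>0$. Therefore $\int_{2B}u\leq Cm(r)^n$,
uniformly in $\delta$.

Set $G_\delta=(n+2)\fint_\bB F_h\otimes h\,dh$. Then $|DG_\delta|^n\leq Cu$. Moreover,
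$G_\delta\to Df$ pointwise on $S$ as $\delta\to0$, since $f$ is differentiable there. As
$|S|>0$, a subsequence converges weakly in $W^{1,n}(B)$ and almost everywhere. Its limit is
the required $G$.
\end{proof}

\section{Proof of Theorem \ref{ucp}}\label{proofucp}

By the theorems of Lebesgue and Egorov, there is a compact set $E_0\subset E$ of positive
measure satisfying \eqref{dense} for some $r_0$. Let $x_0$, $B$, and $G$ be as in
Lemma \ref{extension}.

\medskip\noindent
{\em A.\; The second derivative vanishes on the contact set}\nopagebreak

\smallskip\noindent
We claim that $DG=0$ almost everywhere on $E_0\cap B$. Sobolev functions are approximately
differentiable almost everywhere. Thus for almost every $x\in E_0\cap B$ the functions
\[
v_s(y)=\frac{Df(x+sy)-Df(x)}{s},\qquad y\in\bB,
\]
converge in measure, as $s\to0$, to the linear map $T=DG(x):\R^n\to\R^{n\times n}$. By
\eqref{cone},
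\begin{equation}\label{Tcone}
|T(y)|^n\leq K\det T(y)\qquad\text{for all $y\in\R^n$.}
\end{equation}
For $M>\sup_\bB|T|$, inequality \eqref{rh} gives
\[
\|v_s\|_{L^p(\bB)}\leq C\|v_s\|_{L^1(\bB)}
\leq CM+C\bigl|\{|v_s|>M\}\bigr|^{1-1/p}\|v_s\|_{L^p(\bB)}.
\]
The last term can be absorbed when $s$ is small. So $v_s$ is bounded in $L^p$ and converges
in $L^1$. Each $v_s$ is a gradient, hence so is $T$, which means that
\[
T(y)e=T(e)y\qquad\text{for all $e,y\in\R^n$.}
\]
If $T(e)=0$ for some $e\neq0$, then every $T(y)$ annihilates $e$, and \eqref{Tcone} forces
$T=0$. It remains to exclude the possibility that $T$ is injective. In that case
\eqref{Tcone} shows that $T(y)$ is invertible for all $y\neq0$.

For $n\geq3$ this is impossible by a theorem of Hopf \cite{H}, whose proof is short.
If $T(y)y=t^2T(e)e$, then $T(y-te)(y+te)=0$, so $y=\pm te$. Hence $y\mapsto T(y)y/|T(y)y|$
embeds the projective space $\R P^{n-1}$ in the sphere $S^{n-1}$. By invariance of domain the
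two would be homeomorphic, but only the sphere is simply connected.

For $n=2$, cover almost all of $E_0\cap B$ by countably many sets on which $G$ is Lipschitz
and equal to $Df$. Their images lie in $\Gamma$, which has zero two-dimensional measure. By the
area formula, $DG$ has rank at most one almost everywhere on these sets. The claim follows.

\medskip\noindent
{\em B.\; Conclusion}\nopagebreak

\smallskip\noindent
Let $\tau=|B\setminus E_0|/|B|$, which tends to zero with $r$, and let $G_B$ be the mean of $G$.
By Part A, the inequalities of Poincaré and Hölder, and \eqref{DG},
\[
\fint_B|G-G_B|\leq Cr\fint_B|DG|\leq C\tau^{1-1/n}m(r).
\]
For small $r$ we can therefore pick $x_1\in E_0\cap B$ such that $A=Df(x_1)\in\Gamma$ satisfies
$|A-G_B|\leq C\tau^{1-1/n}m(r)$. We split $B$ into $B\cap E_0$ and $B\setminus E_0$, and use
\eqref{rh} on the second part:
\[
\fint_B|Df-A|\leq C\tau^{1-1/n}m(r)+C\tau^{1-1/p}\fint_B|Df-A|.
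\]
Since $m(r)\leq\fint_B|Df-A|$, it follows that $Df=A$ in $B$ when $r$ is small enough. This
contradicts the discreteness of $f-A$.\qed

\section{Fields of quasiconformal mappings. Proof of Theorem \ref{family}}

Let $\{\phi_a\}$ be a $K$-field. The mappings $(\phi_a-\phi_b)/(a-b)$ are $K$-quasiconformal and
fix $0$ and $1$, so they lie in a compact family. Hence, for $z_0\neq z_1$, the map
\begin{equation}\label{chord}
a\mapsto\phi_a(z_1)-\phi_a(z_0)
\end{equation}
is bi-Lipschitz, and therefore a homeomorphism of $\C$ onto itself. By Astala's theorem
\cite{A}, \cite[Section 13.2]{AIM}, the derivatives of mappings in this family are locally
bounded in $L^p$ for every $p<\frac{2K}{K-1}$. Applying this also to the inverse mappings and
changing variables, we obtain
\begin{align}
\|D\phi_a-D\phi_b\|_{L^p(\bD(0,R))}&\leq C|a-b|,&&2\leq p<\tfrac{2K}{K-1},\label{pos}\\
\bigl\||D\phi_a-D\phi_b|^{-1}\bigr\|_{L^q(\bD(0,R))}&\leq C|a-b|^{-1},&&0<q<\tfrac{2}{K-1}.\label{neg}
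\end{align}
Here $C$ depends on $K$, $R$, and the exponent. For \eqref{chord} and \eqref{pos}, compare
\cite[Proposition 2.1]{ACFJ}.

We also use the Caccioppoli inequality. If $|\D_\zbar g|\leq k|\D_zg|+e$, then
\begin{equation}\label{cacc}
\|\eta\,Dg\|_{L^2}\leq C(k)\bigl(\|g\nabla\eta\|_{L^2}+\|\eta e\|_{L^2}\bigr),
\qquad\eta\in C_0^\infty(\C),
\end{equation}
which follows from $\|\D_z(\eta g)\|_{L^2}=\|\D_\zbar(\eta g)\|_{L^2}$.

The next lemma goes back to \cite{ACFJS} and \cite{ACFJK}, as does the idea of freezing the
variable $z$ in the Hölder continuous setting. We include a proof.

\begin{lem}\label{auto}
Let $\cH_0:\C\to\C$ be $k$-Lipschitz with $\cH_0(0)=0$. Every quasiconformal solution
$f:\C\to\C$ of $\D_\zbar f=\cH_0(\D_zf)$ with $f(0)=0$ is one of the linear maps
$L_w(z)=wz+\cH_0(w)\zbar$.
\end{lem}

\begin{proof}
Difference quotients of $f$ are $K$-quasiregular. By \eqref{cacc}, so are $f_x$ and $f_y$, and
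$f\in C^1$. Note that $w\mapsto L_w(1)=w+\cH_0(w)$ is a homeomorphism of $\C$.

Suppose $f_x(z_0)=0$. For $t>0$ choose $w_t$ with $L_{w_t}(t)=f(z_0+t)-f(z_0)$. Then $w_t\to0$ as
$t\to0$, so the quasiregular mappings $g_t=f-L_{w_t}$ tend to the homeomorphism $f$. For small
$t$, the degree of $g_t$ on $\bD(z_0,1)$ at the value $g_t(z_0)$ is thus one. This contradicts
$g_t(z_0+t)=g_t(z_0)$.

Hence $f_x$ has no zeros. By the Sto\"ilow factorization, $f_x=h\circ\psi$, where $\psi$ is
quasiconformal and $h$ is entire and zero-free. Both $f$ and $\psi^{-1}$ have polynomial growth.
So does $f_x$, by \eqref{cacc} and the local $L^2$--$L^\infty$ estimate for quasiregular
mappings. Thus $h$ is a polynomial without zeros, and $f_x$ is constant. Since
$f_x=\D_zf+\cH_0(\D_zf)$, also $\D_zf$ is constant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{family}]
{\em Step 1. Existence of an equation.}\;
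Let $\Lambda=\mathbb{Q}+i\mathbb{Q}=\{w_1,w_2,\dots\}$. For almost every $z$, the rule
$\D_z\phi_a(z)\mapsto\D_\zbar\phi_a(z)$, $a\in\Lambda$, defines a $k$-Lipschitz function on the set
\[
\mathcal{R}(z)=\{\D_z\phi_a(z):a\in\Lambda\}.
\]
We extend it to $w_1,w_2,\dots$ in turn. At each stage the admissible values form an intersection
of countably many closed disks, whose centres and radii are measurable in $z$. The intersection is
nonempty by Kirszbraun's theorem, and we select its point of least modulus. This point is
measurable in $z$, being the limit of the corresponding points for finite intersections. Extension
by continuity gives a structure function $\cH$ such that $\phi_a$ solves \eqref{nl} for
$a\in\Lambda$. By \eqref{pos}, the same holds for all $a$.

\medskip\noindent
{\em Step 2. Uniqueness.}\;
It is enough to prove that
\begin{equation}\label{range}
\text{$\mathcal{R}(z)$ is dense in $\C$ for almost every $z$.}
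\end{equation}
Otherwise there are $w_0\in\Lambda\setminus\{0\}$ and $\delta>0$ such that
$Z=\{z:\dist(w_0,\mathcal{R}(z))>\delta\}$ has positive measure. By \eqref{pos}, for every fixed
$a\in\C$ we then have
\begin{equation}\label{far}
|\D_z\phi_a-w_0|\geq\delta\qquad\text{almost everywhere on $Z$.}
\end{equation}
Let $z_0$ be a density point of $Z$ which is a Lebesgue point of $\cH(\cdot,w)$ for all
$w\in\Lambda$, and for which $\cH_0:=\cH(z_0,\cdot)$ is as in Lemma \ref{auto}. By \eqref{chord},
for each $r>0$ we can choose $a=a(r)$ so that
\[
f_r(\zeta)=\frac{\phi_a(z_0+r\zeta)-\phi_a(z_0)}{r}
\]
satisfies $f_r(1)=L_{w_0}(1)\neq0$. Along a sequence $r\to0$, these $K$-quasiconformal mappings
converge locally uniformly to a quasiconformal mapping $f$. Their derivatives are locally bounded
in $L^p$ for some $p>2$.

Write $\D_\zbar f_r=\cH_0(\D_zf_r)+e_r$. By the choice of $z_0$ and the Lipschitz condition,
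\[
\sup_{|w|\leq M}|\cH(z_0+r\zeta,w)-\cH_0(w)|\to0
\]
locally in measure, for every $M$. Since $|e_r|\leq2|\D_zf_r|$, we get $e_r\to0$ in $L^2_{\loc}$.
Now \eqref{cacc}, applied to $f_r-f_{r'}$, shows that $f_r\to f$ strongly in $W^{1,2}_{\loc}$. Thus
$\D_\zbar f=\cH_0(\D_zf)$. Lemma \ref{auto} and the normalization give $f=L_{w_0}$, and so
\[
\fint_{\bD(z_0,r)}|\D_z\phi_{a(r)}-w_0|^2\to0
\]
along our sequence. This contradicts \eqref{far}, and \eqref{range} is proved.

\medskip\noindent
{\em Step 3. Existence of a field.}\;
Given $\cH$, let $\cH_R=\chi_{\bD(0,R)}\cH$. The Beurling transform $\cS$ is an isometry of
$L^2(\C)$, so for each $w\in\C$ the equation $\omega=\cH_R(\cdot,w+\cS\omega)$ has a unique
solution in $L^2(\C)$. Let $f_w$ be the sum of $wz$ and the Cauchy transform of $\omega$. Then
$\D_\zbar f_w=\cH_R(z,\D_zf_w)$ and $f_0\equiv0$.

For $w\neq w'$, the mapping $(f_w-f_{w'})/(w-w')$ is $K$-quasiregular, holomorphic for $|z|>R$, and
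equal to $z+O(1/z)$ at infinity. Such mappings form a compact family of homeomorphisms. Hence
$w\mapsto a=f_w(1)-f_w(0)$ is a bi-Lipschitz homeomorphism of $\C$, and the mappings
$\phi^R_a=f_w-f_w(0)$ form a $K$-field.

The functions $(a,z)\mapsto\phi^R_a(z)$ are locally bounded and equicontinuous, so along a sequence
$R\to\infty$ they converge to a $K$-field. For fixed $a$, the differences $\phi^R_a-\phi^{R'}_a$ are
$K$-quasiregular in $\bD(0,\min\{R,R'\})$. By \eqref{cacc} the convergence is strong in
$W^{1,2}_{\loc}$, and the limit field solves \eqref{nl}.
\end{proof}

\section{Proof of Theorem \ref{wronsky}}

It suffices to consider $z\in\bD(0,R)$. All norms and measures below refer to this disk. Let
$2<p<\frac{2K}{K-1}$.

\medskip\noindent
{\em Step 1. Simultaneous differentiability.}\;
For $g=\phi_a-\phi_b$ put
\[
N_{a,b}(z)=\sup_{0<|h|\leq1}\frac{|g(z+h)-g(z)|}{|h|}.
\]
By quasisymmetry, $|g(z+h)-g(z)|^2\leq C\int_{\bD(z,|h|)}|Dg|^2$. The maximal theorem in $L^{p/2}$
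and \eqref{pos} give $\|N_{a,b}\|_{L^p}\leq C|a-b|$.

For a closed square $Q$ of side $\ell$ in the parameter plane, let $N_Q=\sup_{a,b\in Q}N_{a,b}$. The
quantity $N_{a,b}$ obeys the triangle inequality and is lower semicontinuous in $(a,b)$. Thus $N_Q$
is at most a constant times the sum, over $j\geq0$, of the largest $N_{a,b}$ among neighbouring
vertices of the $j$th dyadic subdivision of $Q$. Since $p>2$,
\begin{equation}\label{chain}
\|N_Q\|_{L^p}\leq C\sum_{j\geq0}4^{j/p}2^{-j}\ell\leq C\ell.
\end{equation}
In particular, $\sum_QN_Q^p$ is integrable when the sum runs over all dyadic squares in a bounded
set. So for almost every $z$ the difference quotients $(\phi_a(z+h)-\phi_a(z))/|h|$ are locally
equicontinuous in $a$. At almost every such $z$ the mappings $\phi_a$, $a\in\Lambda$, are
differentiable and satisfy \eqref{nl}. It follows that the same is true for all $a$, and that
$D\phi_a(z)$ is continuous in $a$. Furthermore, the homeomorphisms
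$a\mapsto(\phi_a(z+t)-\phi_a(z))/t$ converge locally uniformly, as $t\to0^+$, to
\[
\widetilde T_z(a)=T_z(a)+\cH\bigl(z,T_z(a)\bigr).
\]
Thus $\widetilde T_z$ is $T_z$ followed by a bi-Lipschitz homeomorphism of $\C$ fixing $0$.

We deduce the following {\em separation property}: if $T_z(a)=T_z(b)$, then $T_z$ takes this value on
every Jordan curve $\gamma$ separating $a$ from $b$. Indeed, otherwise an approximating homeomorphism
would map $a$ and $b$ into a disk that misses the image of $\gamma$.

\medskip\noindent
{\em Step 2. Proof of \rm(a).}\;
The range is dense by \eqref{range}. The map $a\mapsto\phi_a$ is Lipschitz with values in
$W^{1,p}_{\loc}$, and hence differentiable at almost every $a$. As observed in
\cite[Proposition 2.2]{ACFJ}, its two partial derivatives $\Phi_a$ and $\Psi_a$ span a linear family of
$K$-quasiconformal mappings, being limits of normalized differences. By the linear Wronsky-type
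theorem \cite{AN}, \cite{AJ}, \cite{J}, we have $\Im(\D_z\Phi_a\overline{\D_z\Psi_a})\neq0$ almost
everywhere.

By Fubini's theorem, for almost every $z$ the map $T_z$ lies in $W^{1,p}_{\loc}(\C)$, and its partial
derivatives $\D_z\Phi_a(z)$ and $\D_z\Psi_a(z)$ are $\R$-linearly independent for almost every $a$. As
$p>2$, the map $T_z$ has an invertible differential at almost every $a$. It then omits the value
$T_z(a)$ on all small circles about $a$, and the separation property gives $T_z^{-1}(T_z(a))=\{a\}$.

\medskip\noindent
{\em Step 3. Proof of \rm(b).}\;
Let $0<s<d(K)$. Since $\frac1{d(K)}=\frac{K-1}{2K}+\frac{K-1}{2}$, we can write $1/s=1/p+1/q$ with $p$
as above and $q$ as in \eqref{neg}. Let $Q\ni a_0$ and $Q'\ni b_0$ be squares of side $\ell$, with
$a_0\neq b_0$. Let $Z(Q,Q')$ be the set of points $z$ from Step 1 such that
\[
|D\phi_a(z)-D\phi_b(z)|\leq\ell\qquad\text{for some $a\in Q$ and $b\in Q'$.}
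\]
On this set $|D\phi_{a_0}-D\phi_{b_0}|\leq\ell+N_Q+N_{Q'}$. By Hölder's inequality, \eqref{neg}, and
\eqref{chain},
\begin{equation}\label{hit}
|Z(Q,Q')|\leq\int\biggl(\frac{\ell+N_Q+N_{Q'}}{|D\phi_{a_0}-D\phi_{b_0}|}\biggr)^{s}
\leq C\biggl(\frac{\ell}{|a_0-b_0|}\biggr)^{s}.
\end{equation}
After a countable decomposition we may assume that $|a-b|$ is bounded below on $\Sigma$. Take $s$
between the dimension of $\Sigma$ and $d(K)$. Then $\Sigma$ can be covered by cubes $Q_j\times Q_j'$
meeting it, with sides $\ell_j$ for which $\sum\ell_j^s$ is arbitrarily small. The equality
$T_z(a)=T_z(b)$ implies $D\phi_a(z)=D\phi_b(z)$, so (b) follows from \eqref{hit}.

\medskip\noindent
{\em Step 4. Proof of \rm(c) \it and \rm(d).}\;
Suppose $d(K)>1$. Apply (b) to the pairs $(a,0)$ with $|a|$ positive and rational. The separation
property then shows that $T_z$ vanishes only at $0$.

Next take $1<s<d(K)$. Cover the circle $|a|=4^j$ by at most $C2^j$ squares $Q$ of side $2^j$, and use
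\eqref{hit} with $b_0=0$. Outside a set of measure at most $C2^{j(1-s)}$, we get $|D\phi_a(z)|>2^j$ for
all $a$ on this circle. By the Borel--Cantelli lemma, $\min_{|a|=4^j}|\widetilde T_z(a)|\to\infty$ for
almost every $z$. Since $\widetilde T_z$ is a limit of homeomorphisms fixing $0$, the images of these
circles have winding number $\pm1$ about the origin. Thus $\widetilde T_z$ and $T_z$ are onto, which
proves (c).

Finally, $K<\frac{1+\sqrt5}{2}$ means that $d(K)>2$. By (b), for almost every $z$ the map $T_z$ is
injective on the union of the boundaries of all squares with vertices in $\Lambda$. Any two points are
separated by two disjoint such boundaries. Hence $T_z$ is injective by the separation property, and
(d) follows from (c) and invariance of domain.\qed

\section{Proof of Theorem \ref{example}}

We build a one-parameter family of mappings $\Psi_t$ such that every point of $U$ is a critical point
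of one of them. Each $i\Psi_t$ solves a reduced equation \eqref{rdc}, with a coefficient depending on
$t$. A second family $\Phi_t$ expands where $\Psi_t$ contracts, and this allows us to join them in a
single field.

Fix $L\in(1+\sqrt2,K)$ with $d(L)<d$, and let $U=\bD(3,1)$. Let $\mathcal{P}$ be the closed convex cone
of symmetric positive semidefinite $2\times2$ matrices whose larger eigenvalue is at most $L$ times the
smaller one.

\medskip\noindent
{\em Step 1. Radial stretchings.}\;
For a large number $M$, let $\varrho(z)=\min\{1,\max\{|z|,1/M\}\}$ and
\[
\Phi(z)=z\,\varrho(z)^{1/L-1},\qquad\Psi(z)=z\,\varrho(z)^{L-1}.
\]
Both mappings are the identity for $|z|\geq1$. For $|z|\leq1/M$ they equal $\alpha z$ and $\beta z$,
where $\alpha=M^{1-1/L}$ and $\beta=M^{1-L}$. Their differentials are diagonal in the polar frame and
belong to $\mathcal{P}$. The tangential eigenvalue of $D\Phi$ is at least $1$, and $|D\Psi|\leq L$.

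\medskip\noindent
{\em Step 2. A covering.}\;
There is an absolute constant $C_0$ for which the following holds with $N=\lceil C_0M^2\rceil$. Every
open disk $V$ contains $N$ families of open disks $V_i$, each family being pairwise disjoint, such that
the concentric disks $M^{-1}V_i$ of all the families together cover $V$.

To see this, let $\delta(z)=\dist(z,\D V)$ and take a maximal disjoint family of disks
$\bD(z_i,\delta(z_i)/(10M))$, $z_i\in V$. Put $V_i=\bD(z_i,\delta(z_i)/2)$. By maximality, the disks
$M^{-1}V_i$ cover $V$. If $V_i$ meets $V_j$, their radii differ by a factor of at most $3$. Comparing
areas, each $V_i$ meets fewer than $C_0M^2$ of the others, so the disks can be assigned to $N$ families
one at a time.

\medskip\noindent
{\em Step 3. The families $\Phi_t$ and $\Psi_t$.}\;
Let $\ell=\beta/\alpha=M^{-(L-1/L)}$. Since $L-1/L>2$ and $2/(L-1/L)=d(L)<d$, we can fix $M$ so large that
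\[
3N\ell<1,\qquad\frac{\log N}{\log(1/\ell)}<d.
\]
Choose closed intervals $I_1,\dots,I_N$ of length $\ell$ whose concentric triples are disjoint and lie
in $[0,1]$. Repeating this pattern inside each of them, we get intervals $I_\sigma$ of length
$\ell^{|\sigma|}$, indexed by words $\sigma$ in the letters $1,\dots,N$. They define a Cantor set $\cC$
of zero length and of dimension less than $d$. For a nonempty word $\sigma$, let $\theta_\sigma$ be the
continuous function on $\R$ that equals $1$ on $I_\sigma$, vanishes outside $3I_\sigma$, and is affine
on the two remaining intervals.

To each word we attach a disjoint family of {\em active} disks. The empty word has the single active
disk $U$. Suppose $\sigma=\tau j$. In every active disk of $\tau$ take the $j$th family from Step 2, and
denote all the disks so obtained by $\bD(z_i,r_i)$. The active disks of $\sigma$ are the disks
$\bD(z_i,r_i/M)$. Define the Lipschitz functions
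\[
u_\sigma(z)=\sum_ir_i\,(\Phi-\mathrm{id})\Bigl(\frac{z-z_i}{r_i}\Bigr),\qquad
v_\sigma(z)=\sum_ir_i\,(\Psi-\mathrm{id})\Bigl(\frac{z-z_i}{r_i}\Bigr),
\]
and, summing over the nonempty words,
\[
\Phi_t=\mathrm{id}+\sum_\sigma\theta_\sigma(t)\,\alpha^{|\sigma|-1}u_\sigma,\qquad
\Psi_t=\mathrm{id}+\sum_\sigma\theta_\sigma(t)\,\beta^{|\sigma|-1}v_\sigma.
\]
For each $t$ at most one word of each length contributes, and for $t\notin\cC$ the sums are finite. We
use $\Phi_t$ only for $t\notin\cC$. The series for $\Psi_t$ converges in the Lipschitz norm, uniformly
for all real $t$.

Write $P_t=D\Phi_t(z)$ and $Q_t=D\Psi_t(z)$. For $t\notin\cC$ and almost every $z$, the sums telescope to
\begin{equation}\label{PQ}
P_t=\alpha^m\bigl((1-\theta)I+\theta D\Phi(\zeta)\bigr),\qquad
Q_t=\beta^m\bigl((1-\theta)I+\theta D\Psi(\zeta)\bigr),
\end{equation}
with the same $m\geq0$, $\theta\in[0,1]$, and $\zeta\in\C$ in both formulas. Thus $P_t$ and $Q_t$ commute
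and lie in $\mathcal{P}$. By continuity, $Q_t\in\mathcal{P}$ also for $t\in\cC$. Since $\Phi_t$ is the
identity outside $U$, we have $\int_U|D\Phi_t|^2\leq L\int_U\det D\Phi_t=L|U|$. So $t\mapsto\Phi_t$ is
locally integrable with values in $W^{1,2}_{\loc}$.

The choice of $\ell$ gives, for almost every $z$, the estimate
\begin{equation}\label{key}
|Q_x-Q_{x'}|\leq\frac{L}{\ell}\int_{x'}^{x}|P_t|\,dt,\qquad x'\leq x.
\end{equation}
Indeed, a partial sum of the series for $Q_t$ is Lipschitz in $t$. Its derivative is nonzero only if
$t\in3I_\sigma\setminus I_\sigma$ for some $\sigma$, which is then unique, and $z$ lies in one of the
disks defining $v_\sigma$. In that case \eqref{PQ} holds with $m=|\sigma|-1$, and the derivative has norm
at most $L\beta^m\ell^{-m-1}=L\alpha^m/\ell\leq L|P_t|/\ell$. We integrate and pass to the limit.

\medskip\noindent
{\em Step 4. The field.}\;
For small $\epsilon>0$, let $\chi(y)=\max\{-\epsilon,\min\{y,\epsilon\}\}$ and define
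\[
\phi_{x+iy}(z)=\int_0^x\Phi_t(z)\,dt+i\chi(y)\Psi_x(z)+i\bigl(y-\chi(y)\bigr)z.
\]
Then $\phi_0\equiv0$, and $\phi_a(z)=az$ outside $U$. Let $a=x+iy$ and $b=x'+iy'$ be distinct, with
$x\geq x'$. If $J$ denotes the rotation by a right angle, then almost everywhere
\[
X:=D\phi_a-D\phi_b=P+JS+\chi(y')J(Q_x-Q_{x'}),
\]
where
\[
P=\int_{x'}^xP_t\,dt,\qquad S=\eta Q_x+(y-y'-\eta)I,\qquad\eta=\chi(y)-\chi(y').
\]
The numbers $\eta$ and $y-y'-\eta$ never have opposite signs. Hence $P\in\mathcal{P}$, and $S$ or $-S$ is
in $\mathcal{P}$. In terms of the Hilbert--Schmidt norm $\|\cdot\|$ this gives
\[
\|P\|^2+\|S\|^2\leq(L+1/L)(\det P+\det S).
\]
Taking traces shows that $\int_{x'}^x|P_t|\,dt\leq2|P|$. By \eqref{key}, the last term of $X$ is thus
$O(\epsilon)|P|$, and the commutator satisfies
\[
[P,S]=\eta\int_{x'}^x[P_t,Q_x-Q_t]\,dt=O(\epsilon)|P|^2.
\]
The implied constants depend only on $L$ and $M$. For symmetric $P$ and $S$ we have
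\begin{align*}
\|P+JS\|^2&=\|P\|^2+\|S\|^2-\tr\bigl(J[P,S]\bigr),\\
\det(P+JS)&=\det P+\det S+\tfrac12\tr\bigl(J[P,S]\bigr).
\end{align*}
Therefore
\[
\|X\|^2=(1+O(\epsilon))\bigl(\|P\|^2+\|S\|^2\bigr),\qquad
\det X=(1+O(\epsilon))(\det P+\det S).
\]
Since $L<K$, we can fix $\epsilon$ so small that $\|X\|^2\leq(K+1/K)\det X$. This says that
$\phi_a-\phi_b$ is $K$-quasiregular. It equals $(a-b)z$ outside $U$, so it has degree one and is
$K$-quasiconformal. Thus $\{\phi_a\}$ is a $K$-field.

\medskip\noindent
{\em Step 5. Critical points.}\;
Let $z\in U$. By Step 2, we can choose letters $j_1,j_2,\dots$ so that for every $m$ the point $z$ lies
in an active disk $U_m$ of the word $j_1\cdots j_m$. Let $t\in\cC$ be the common point of the intervals
$I_{j_1\cdots j_m}$. Then $|D\Psi_t|\leq L\beta^m$ almost everywhere in $U_m$, so $\Psi_t$ is
$L\beta^m$-Lipschitz in a neighbourhood of $z$. As $\beta<1$ and $m$ is arbitrary, $\Psi_t$ is
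differentiable at $z$ with zero derivative. Since $\phi_{t+i\epsilon}-\phi_t=i\epsilon\Psi_t$, the proof
is complete.\qed

\end{document}
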